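\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\str#1{\mathbf{#1}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\last}{last}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Big Ramsey degrees of Boolean algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of embeddings of a finite structure into a countable structure $\str B$ is \emph{unavoidable} if every copy of $\str B$ in itself contains the image of one of them. Exact results on big Ramsey degrees divide the embeddings into unavoidable sets that cannot be divided any further.

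We show that every unavoidable set of embeddings of the Boolean algebra with two atoms into the countable atomless Boolean algebra splits into infinitely many unavoidable sets. In particular, the algebra with two atoms has infinite big Ramsey degree, which solves a problem of Barto\v sov\'a, Chodounsk\'y, Csima, Hubi\v cka, Kone\v cn\'y, Lakerdas-Gayle, Todorcevic, Unger and Zucker. It also follows that the atomless algebra has no optimal Ramsey theorem in the form of Devlin's theorem, even if infinitely many shapes are allowed. We further determine the big Ramsey degrees of all countably infinite Boolean algebras and show that a single vertex has infinite degree in the generic distributive lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $\str C$ be a countably infinite structure and $\str A$ a finite one. We write $\Emb(\str A,\str C)$ for the set of embeddings of $\str A$ into $\str C$, and call a substructure of $\str C$ isomorphic to $\str C$ a \emph{copy}. The \emph{big Ramsey degree} of $\str A$ in $\str C$ is the least $\ell\in\omega\cup\{\infty\}$ with the following property: for each finite colouring of $\Emb(\str A,\str C)$ there is a copy $\str M$ such that $\Emb(\str A,\str M)$ receives at most $\ell$ colours.

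The exact results for the rationals~\cite{Devlin} and for the Rado graph~\cite{LSV,Sauer} follow one pattern. Each embedding is assigned a shape. A Ramsey theorem makes the embeddings of a given shape monochromatic on a copy, and a lower bound shows that every shape on a certain list occurs in every copy. The lower bound is what makes the Ramsey theorem optimal.

Finite Boolean algebras have a Ramsey theorem, due to Graham and Rothschild~\cite{GR}, and the countable atomless Boolean algebra $\str B$ is the last case of Problem~11.2 of Kechris, Pestov and Todorcevic~\cite{KPT} on infinite Ramsey theory and topological dynamics. Barto\v sov\'a et al.~\cite{Osc} proved that the algebra with three atoms has infinite big Ramsey degree in $\str B$. (For the uncountable algebra $\mathcal P(\omega)$, Ma\v sulovi\'c~\cite{Mas} obtains finite degrees from the Carlson--Simpson theorem.) They proposed three steps for further work. The first is to determine the degree of the algebra with two atoms~\cite[Problem~1.4]{Osc}. The second is to find a Ramsey theorem for $\str B$ and to prove it optimal although the degrees are infinite~\cite[Problem~1.5]{Osc}. The third is to extend Zucker's big Ramsey structures~\cite{Zucker} to this setting.

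\medskip

We solve the first problem: the degree is infinite. This is a special case of Theorem~\ref{thm:main}, by which \emph{every} set of embeddings of the algebra with two atoms that meets all copies can be split into infinitely many such sets. Hence no choice of shapes, finite or infinite in number, has both a Ramsey theorem and a matching lower bound. The second problem is stated informally, and this answers it negatively for theorems that follow the pattern above. Infinite degrees alone would not exclude such a theorem, as the finite--cofinite algebra shows (Section~\ref{sec:fin}). In Section~\ref{sec:other} we show that Hindman's theorem accounts for the only non-trivial finite big Ramsey degree among countably infinite Boolean algebras. We do not treat the third problem.

Our colourings loosely resemble those of Balko, Chodounsk\'y, Hubi\v cka, Kone\v cn\'y and Vena~\cite{Hyper}. In the random 3-uniform hypergraph the tree of types does not suffice: each vertex has a further tree, that of its neighbourhood graph, and a shape records how all these trees interleave along a single enumeration. Here every node $t$ of the tree of types has a further tree, which describes an element of $\str B$ in the neighbourhood determined by $t$. One element thus has many local shapes, and we colour it by the way they interleave. Counting alternations goes back to Todorcevic~\cite{Tod}, and was applied to big Ramsey degrees by Chodounsk\'y, Eskew and Weinert~\cite{CEW} and in~\cite{Osc}, where the alternations are counted between two different elements.

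\section{Preliminaries}

For $R\subseteq\Emb(\str A,\str C)$ and a copy $\str M$, we say that $R$ \emph{meets} $\str M$ if some member of $R$ has its image in $\str M$. The set $R$ is \emph{unavoidable in $\str M$} if it meets every copy contained in $\str M$, and \emph{unavoidable} if this holds for $\str M=\str C$.

\begin{definition}\label{def:degree}
The \emph{degree} of $R\subseteq\Emb(\str A,\str C)$ is the least $\ell\in\omega\cup\{\infty\}$ such that for each finite colouring of $R$ there is a copy $\str M$ for which $R\cap\Emb(\str A,\str M)$ receives at most $\ell$ colours.
\end{definition}

The degree of $\Emb(\str A,\str C)$ is the big Ramsey degree of $\str A$. A set has degree $0$ exactly when it is not unavoidable. It has degree $1$ exactly when it is unavoidable and satisfies a Ramsey theorem, as the shapes of Devlin and Sauer do.

We denote by $\str A_k$ the Boolean algebra with $k$ atoms. For an integer $m\geq1$, let $\nu(m)$ be the exponent of $2$ in $m$. Among any $2^{k+1}$ consecutive positive integers there is one with $\nu(m)=k$.

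\medskip

We take $\str B$ to be the algebra of clopen subsets of $\Delta=2^\omega$. Its copies are its atomless subalgebras, and every countable Boolean algebra embeds into it. A \emph{node} is a finite binary word $s$, and the \emph{cone} $[s]$ of level $|s|$ is the set of points of $\Delta$ that begin with $s$. Thus the nodes of length $n$ are the types of points over the first $n$ coordinates. Every node counts as an extension of itself. Let $\overline s$ be the point consisting of $s$ followed by zeros, and let $o$ be the zero sequence. Put
\[
D_n=\{\overline s:|s|=n\},\qquad \mathcal I=\{U\in\str B:o\notin U\},
\]
and for $U\in\str B$ put
\[
E(U)=\{s:\text{exactly one of $\overline s$ and $\overline{s1}$ belongs to $U$}\}.
\]
This set plays the part of the set of endpoints in~\cite{Osc}. The extensions of a node $t$ in $E(U)$ form the local shape of $U$ at $t$.

\begin{lemma}\label{lem:E}
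Let $U,V\in\str B$.
\begin{enumerate}
\item $E(U)$ is finite and $E(U\sd V)=E(U)\sd E(V)$.
\item A node $t$ has an extension in $E(U)$ if and only if $[t]$ meets both $U$ and its complement.
\item If $U\in\mathcal I$, then $U\cap D_n=\emptyset$ if and only if $E(U)$ has no node of length less than $n$.
\item $E$ is a bijection between $\mathcal I$ and the finite sets of nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
For each node $s$, join $\overline s$ and $\overline{s1}$ by an edge. Then $E(U)$ lists the edges with exactly one end in $U$, so $E$ preserves symmetric differences. The edges given by the extensions of $t$ form a connected graph on the eventually zero points of $[t]$, and these points are dense in $[t]$. This proves (2), and finiteness follows because $U$ is a union of cones of one level. The edges given by the nodes of length less than $n$ form a connected graph on $D_n$, which contains $o$. This proves (3). Finally, the empty set is the only $U\in\mathcal I$ with $E(U)=\emptyset$, and $E([s1])=\{s\}$. Together with (1), this proves (4).
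\end{proof}

For non-empty $U\in\mathcal I$, let $\lo(U)$ and $\hi(U)$ be the least and the greatest length of a node of $E(U)$. Parts (2) and (3) give
\begin{equation}\label{eq:meet}
\text{if $|t|\leq\lo(U)$, then $t$ has an extension in $E(U)$}\iff[t]\cap U\neq\emptyset.
\end{equation}
The \emph{truncation} $U\rest d$ is the member of $\mathcal I$ with $E(U\rest d)=\{s\in E(U):|s|<d\}$.

\section{Big Ramsey degrees of the finite--cofinite algebra}\label{sec:fin}

We first recall what an optimal Ramsey theorem with infinitely many shapes looks like. This section only restates classical results. Let $\str F$ be the algebra of finite and cofinite subsets of $\omega$. A \emph{block sequence} is a sequence of non-empty finite subsets of $\omega$, each lying entirely below the next. The theorem of Milliken~\cite{Milliken} and Taylor~\cite{Taylor} states the following. Given an infinite block sequence and a finite colouring of the block sequences of length $m$, there is an infinite block sequence $(Y_i)$ of unions of its terms such that all block sequences of length $m$ made of unions of the $Y_i$ have the same colour. The case $m=1$ is Hindman's theorem~\cite{Hindman}.

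An embedding of $\str A_k$ into $\str F$ is the same as a surjection $f\colon\omega\to\{1,\dots,k\}$ that is eventually equal to some value $b$. Delete every $b$ from the sequence $f(0),f(1),\dots$, and then contract each run of equal letters to one letter. The \emph{shape} of $f$ consists of $b$ and the resulting word.

\begin{proposition}\label{prop:fin}
For $k\geq2$, the embeddings of $\str A_k$ into $\str F$ with a given shape form a set of degree $1$. The big Ramsey degree of $\str A_k$ in $\str F$ is $2$ for $k=2$ and is infinite for $k\geq3$.
\end{proposition}

\begin{proof}
Every copy of $\str F$ contains infinitely many disjoint non-empty sets. They are finite, so the copy contains an infinite block sequence. Conversely, every infinite block sequence $(Y_i)$ generates a copy. Fix a shape whose word has length $m$. The embeddings of this shape into the copy generated by $(Y_i)$ correspond to the block sequences of length $m$ made of unions of the $Y_i$. So the shape is unavoidable, and the Milliken--Taylor theorem makes it monochromatic. For $k=2$ there are two shapes, which can be treated one after the other. For $k\geq3$ there are infinitely many.
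\end{proof}

\section{Big Ramsey degrees of the atomless Boolean algebra}\label{sec:atomless}

In $\str F$, all large atoms lie near one point of the Stone space. A copy of $\str B$ has many disjoint regions, and an element can be built in them one region after another. We want to count these stages without knowing the copy or its regions. To do so, we look at the local shapes of $U$ at the nodes of length $\lo(U)$, and we notice the moments at which all local shapes that have begun have also ended.

\begin{definition}\label{def:prefix}
Let $U\in\mathcal I$ be non-empty. An integer $d>\lo(U)$ is a \emph{cut} of $U$ if no node of length $\lo(U)$ has both an extension of length less than $d$ and an extension of length at least $d$ in $E(U)$. If $d$ is a cut, then $U\rest d$ is a \emph{prefix} of $U$.

For a family $Q$ of non-empty members of $\mathcal I$, let $h_Q(U)$ be the number of prefixes of $U$ that belong to $Q$.
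\end{definition}

Every prefix $V$ of $U$ is non-empty and has $\lo(V)=\lo(U)$, and $U$ is a prefix of itself. The prefixes of $U$ form a finite chain under inclusion of the sets $E(V)$.

\begin{lemma}\label{lem:chain}
The prefixes of a prefix $V$ of $U$ are exactly the prefixes of $U$ up to and including $V$. Consequently, if $V_1,\dots,V_m$ are the prefixes of $U$ in $Q$, in increasing order, then $h_Q(V_j)=j$.
\end{lemma}

\begin{proof}
Let $V=U\rest d$ for a cut $d$ of $U$, and let $\lo(U)<d'\leq d$. It suffices to show that $d'$ is a cut of $V$ if and only if it is a cut of $U$. A cut of $U$ is a cut of $V$ because $E(V)\subseteq E(U)$. Suppose that $d'$ is a cut of $V$, and that a node of length $\lo(U)$ has an extension of length less than $d'$ in $E(U)$. It has none with length in $[d',d)$ because $d'$ is a cut of $V$, and none of length at least $d$ because $d$ is a cut of $U$.
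\end{proof}

Our aim is to find long stretches of such a chain inside any given copy. Two things have to be arranged: many prefixes must belong to $Q$, and the prefixes between them must not leave the copy.

Fix a copy $\str M$. A non-empty $b\in\str M$ is \emph{$n$-uniform} if $b\cap D_n=\emptyset$ and all non-empty members of $\str M$ contained in $b$ meet the same cones of level $n$. These members then lie in $\mathcal I$, satisfy $\lo\geq n$, and meet the same cones of every level $N\leq n$. The first step in the proof of part~(1) below is taken from~\cite{Osc}.

\begin{lemma}\label{lem:tools}
Let $\str M$ be a copy and let $a\in\str M$ be non-empty.
\begin{enumerate}
\item For every $n$, the set $a$ has an $n$-uniform subset in $\str M$.
\item If $Q\subseteq\mathcal I\setminus\{\emptyset\}$ meets every copy contained in $\str M$, then $a$ has a subset in $Q\cap\str M$.
\end{enumerate}
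\end{lemma}

\begin{proof}
(1) Split $a$ into $2^n+1$ non-empty members of $\str M$. One of them misses $D_n$. Among its non-empty subsets in $\str M$, take one that meets the fewest cones of level $n$.

(2) By (1) we may assume that $o\notin a$. Pick $x\in a$ and let $\mathcal J$ consist of all $X\in\str M$ with $X\subseteq a\setminus\{x\}$. The members of $\mathcal J$ and their complements form a subalgebra of $\str M$. Since $\str M$ is atomless, each non-empty element of this subalgebra contains two disjoint non-empty members of $\mathcal J$. So the subalgebra is a copy, and it contains some $V\in Q$. The complements of members of $\mathcal J$ contain $o$, and therefore $V\in\mathcal J$.
\end{proof}

\begin{lemma}\label{lem:plant}
Suppose that $Q\subseteq\mathcal I\setminus\{\emptyset\}$ meets every copy contained in the copy $\str M$. Then there is a copy $\str M'\subseteq\str M$ such that each non-empty $U\in\str M'\cap\mathcal I$ has a prefix $V\neq U$ with the following properties: $V\in Q\cap\str M$, and every prefix of $U$ between $V$ and $U$ belongs to $\str M$.
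\end{lemma}

\begin{proof}
We construct generators $g_i=V_i\cup W_i\cup W_i'$ of $\str M'$. The piece $V_i$ will be a member of $Q$ placed in a region $z_i$ that is never used again. The pieces $W_i$ and $W_i'$ will keep cuts from falling inside a generator.

Let $\str G_i$ be the algebra generated by $g_0,\dots,g_{i-1}$ and let $Z_i=z_0\cup\dots\cup z_{i-1}$. We maintain the condition that no atom of $\str G_i$ is contained in $Z_i$. At stage $i$, let $a$ be an atom of $\str G_i$ that has been an atom for the longest time, and choose $n_i$ greater than $\hi(g_j)$ for all $j<i$. Using Lemma~\ref{lem:tools}, make the following choices in $\str M$.
\begin{enumerate}
\item Take an $n_i$-uniform $b_i\subseteq a\setminus Z_i$, and partition it into non-empty sets $z_i$, $y_i$ and $y_i'$.
\item Take $m\geq n_i$ such that $z_i$ is a union of cones of level $m$, and take $V_i\in Q$ inside an $m$-uniform subset of $z_i$.
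\item Take a $(\hi(V_i)+1)$-uniform $c_i\subseteq y_i$ and a non-empty $W_i\subsetneq c_i$. Then take a $(\hi(W_i)+1)$-uniform $W_i'\subseteq c_i\setminus W_i$.
\end{enumerate}
The three pieces are disjoint non-empty members of $\str M\cap\mathcal I$, and
\[
n_i\leq\lo(V_i)\leq\hi(V_i)<\lo(W_i)\leq\hi(W_i)<\lo(W_i').
\]
In $\str G_{i+1}$ the atom $a$ is replaced by $g_i$ and $a\setminus g_i$. These contain $W_i$ and $y_i'$ respectively, both of which miss $Z_{i+1}$. The other atoms miss $z_i$, so our condition is preserved. Every atom is eventually split, and hence $\str M'=\bigcup_i\str G_i$ is a copy.

Each stage adds one atom, so $\Delta,g_0,g_1,\dots$ is a basis of $\str M'$ as a vector space over $\mathbb F_2$. All $g_i$ lie in $\mathcal I$. A non-empty $U\in\str M'\cap\mathcal I$ is therefore the symmetric difference of finitely many generators. The set $E(U)$ is the union of the sets $E(X)$ over the pieces $X$ of these generators, and the sets $E(X)$ occupy successive disjoint intervals of levels.

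Let $g_i$ be the first generator used, and put $N=\lo(U)=\lo(V_i)$. For a piece $X$ of $U$, let $T(X)$ be the set of nodes of length $N$ with an extension in $E(X)$. By~\eqref{eq:meet}, it lists the cones of level $N$ that meet $X$. We have the following.
\begin{itemize}
\item[(a)] $T(V_i)$ is disjoint from $T(X)$ for every other piece $X$ of $U$. Indeed, $z_i$ is a union of cones of level $N$, contains $V_i$, and misses all later pieces.
\item[(b)] $T(W_i)=T(W_i')$, by the uniformity of $c_i$.
\item[(c)] $T(V_j)=T(W_j)=T(W_j')$ for $j>i$, by the uniformity of $b_j$ and because $n_j>N$.
\end{itemize}
By (a), $\hi(V_i)+1$ is a cut of $U$. So $V=V_i$ is a prefix of $U$, and $V\neq U$.

Now let $d>\hi(V_i)$ be any cut of $U$. Let $Y$ be either $W_i\cup W_i'$ or a generator $g_j$ used in $U$ with $j>i$. By (b) and (c), all pieces of $Y$ have the same set $T$. Let $X$ be the first piece of $Y$ and $X'$ the last. Suppose that $E(Y)$ contains nodes $s$ and $s'$ with $|s|<d\leq|s'|$. If $d\leq\lo(X')$, then the initial segment of $s$ of length $N$ lies in $T$, so it also has an extension in $E(X')$, of length at least $d$. If $d>\lo(X')$, then the initial segment of $s'$ of length $N$ has an extension in $E(X)$, of length less than $d$. In both cases $d$ is not a cut, a contradiction.

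Thus the truncation at $d$ keeps all of $E(Y)$ or none of it. So $U\rest d$ is the symmetric difference of $V_i$ and some of the sets $Y$, and it belongs to $\str M$.
\end{proof}

\begin{theorem}\label{thm:main}
Every unavoidable subset of $\Emb(\str A_2,\str B)$ can be partitioned into infinitely many unavoidable sets.
\end{theorem}

\begin{proof}
Identify an embedding with the image of the first atom, so that the given set is some $R\subseteq\str B\setminus\{\emptyset,\Delta\}$. Put
\[
Q_0=R\cap\mathcal I,\qquad Q_1=\{\Delta\setminus U:U\in R\setminus\mathcal I\}.
\]
Give $U\in R$ the colour $\nu(h_{Q_0}(U))$ if $U\in\mathcal I$, and the colour $\nu(h_{Q_1}(\Delta\setminus U))$ otherwise. Let $\str M$ be a copy and let $k\in\omega$. We show that colour $k$ occurs on $R\cap\str M$.

Either $Q_0$ meets every copy contained in $\str M$, or it misses one of them, and then $Q_1$ meets every copy contained in that one. After shrinking $\str M$, we may thus fix $Q\in\{Q_0,Q_1\}$ that meets every copy contained in $\str M$. Put $\ell=2^{k+1}$ and apply Lemma~\ref{lem:plant} repeatedly to obtain copies
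\[
\str M=\str M_0\supseteq\str M_1\supseteq\dots\supseteq\str M_\ell.
\]
Choose $U_\ell\in Q\cap\str M_\ell$. For $j=\ell-1,\dots,0$ in turn, the lemma gives a prefix $U_j\in Q\cap\str M_j$ of $U_{j+1}$, different from $U_{j+1}$, such that all prefixes between the two belong to $\str M_j$.

By Lemma~\ref{lem:chain}, all the $U_j$ lie on the chain of prefixes of $U_\ell$, and the whole stretch of this chain from $U_0$ to $U_\ell$ lies in $\str M$. The stretch contains more than $\ell$ members of $Q$, and $h_Q$ takes consecutive values on them. One of them, say $V$, has $\nu(h_Q(V))=k$. Then $V$ or its complement is a member of $R\cap\str M$ of colour $k$.
\end{proof}

\begin{corollary}\label{cor:zero}
Every subset of $\Emb(\str A_2,\str B)$ has degree $0$ or $\infty$. In particular, the big Ramsey degree of $\str A_2$ in $\str B$ is infinite, and no subset of $\Emb(\str A_2,\str B)$ has degree $1$.
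\end{corollary}

So Proposition~\ref{prop:fin} has no analogue for $\str B$. Whatever definition of shape is adopted, a shape of embeddings of $\str A_2$ that satisfies a Ramsey theorem can be avoided altogether. Restricting attention to one carefully chosen copy does not help, since that copy is again isomorphic to $\str B$.

\section{Big Ramsey degrees of other algebras and lattices}\label{sec:other}

The previous construction uses arbitrarily many regions, and it needs $\lo(U)$ to lie above the level at which they separate. We now give a colouring that needs only two regions and tolerates an arbitrary fixed initial part. It compares the local shapes at all levels at once, with summable weights.

Order the nodes first by length and then lexicographically. If $E(U)\neq\emptyset$, let $\last(U)$ be its greatest node. For a node $t$ with $|t|\leq|{\last(U)}|$, let $t^*$ be the initial segment of $\last(U)$ of length $|t|$. If $t\neq t^*$, list in increasing order the nodes of $E(U)$ that extend $t$ or $t^*$, and let $r(U,t)$ be the number of maximal runs of extensions of $t$ in this list. If $t=t^*$, put $r(U,t)=0$.

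\begin{definition}
For $U\in\str B$ with $E(U)\neq\emptyset$, put
\[
S(U)=\sum_{|t|\leq|{\last(U)}|}4^{-|t|}\min\bigl(r(U,t),8^{|t|}\bigr),\qquad
\theta(U)=\nu\bigl(\lfloor S(U)/2\rfloor+1\bigr).
\]
Put $\theta(\emptyset)=\theta(\Delta)=0$.
\end{definition}

We have no control over the levels at which the two regions are not yet separated. The cap $8^{|t|}$ allows us to make their contribution constant.

\begin{theorem}\label{thm:two}
Let $a,w\in\str B$, and let $u_i,v_i$ $(i\in\omega)$ be pairwise disjoint non-empty members of $\str B$ with $u_i\subseteq w$ and $v_i\cap w=\emptyset$. Then $\theta$ takes every value in $\omega$ on the sets $a\sd X$, where $X$ is a non-empty union of finitely many of the $u_i$ and $v_i$.
\end{theorem}

\begin{proof}
Fix $k\in\omega$. Choose $n_0$ such that $w$ is a union of cones of level $n_0$, and put $P=2\cdot8^{n_0}$. Choose $n\geq n_0$ so large that, with $L=2^{k+2}4^n$,
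\begin{equation}\label{eq:room}
|E(a)|+P+L\leq8^n.
\end{equation}
Each $D_m$ meets only finitely many of the $u_i$ and $v_i$. By Lemma~\ref{lem:E}(3) and the pigeonhole principle, we may pass to subsequences with the following properties.
\begin{itemize}
\item[(i)] The sets $E(u_0),E(v_0),E(u_1),E(v_1),\dots$ occupy successive disjoint intervals of levels, all above $n$ and above the levels of $E(a)$.
\item[(ii)] The set of nodes of length $n$ with an extension in $E(u_i)$ does not depend on $i$. The same holds for $E(v_i)$.
\item[(iii)] The initial segment of $\last(u_i)$ of length $n$ does not depend on $i$.
\end{itemize}
For $0\leq j\leq L$ put
\[
U_j=a\sd\Bigl(\bigcup_{i\leq P+L}u_i\ \cup\bigcup_{i<P+j}v_i\Bigr).
\]
All $U_j$ have the same last node, namely $\last(u_{P+L})$, so $t^*$ does not depend on $j$. The ordered set $E(U_{j+1})$ arises from $E(U_j)$ by inserting $E(v_{P+j})$ as one interval. We examine the effect on the term of a node $t\neq t^*$.

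Suppose that $|t|\geq n_0$. By Lemma~\ref{lem:E}(2), the cone $[t^*]$ meets $u_{P+L}$, so it is contained in $w$. Hence no node of any $E(v_i)$ extends $t^*$. The insertion only adds a group of consecutive extensions of $t$ to the list, and $r(U_{j+1},t)-r(U_j,t)\in\{0,1\}$.

Suppose that $|t|<n_0$. By (iii), every $E(u_i)$ contains an extension of $t^*$. By (ii), $t$ has an extension in $E(u_i)\cup E(v_i)$ either for all $i$ or for none. In the first case, extensions of $t$ belonging to different even $i<P$ lie in different runs. Then $r(U_j,t)\geq P/2>8^{|t|}$ for all $j$, and the term of $t$ is constant. In the second case all extensions of $t$ in $E(U_j)$ lie in $E(a)$, and the term is again constant.

It follows that no term decreases, and that
\begin{equation}\label{eq:step}
0\leq S(U_{j+1})-S(U_j)\leq\sum_{m\geq0}2^m4^{-m}=2.
\end{equation}

Finally, use (ii) to take a node $t$ of length $n$ with an extension in every $E(v_i)$. Then $[t]$ misses $w$, so $t\neq t^*$ and $t$ has no extension in any $E(u_i)$. On the other hand, $t^*$ has an extension in every $E(u_i)$ and in no $E(v_i)$. Therefore $r(U_j,t)=r_0+P+j$, where $r_0\leq|E(a)|$ does not depend on $j$. By~\eqref{eq:room}, the cap does not affect this term, and so
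\[
S(U_L)-S(U_0)\geq4^{-n}L=2^{k+2}.
\]
Together with~\eqref{eq:step}, this shows that $\lfloor S(U_j)/2\rfloor$ takes at least $2^{k+1}$ consecutive values. Hence $\theta(U_j)=k$ for some $j$.
\end{proof}

\begin{corollary}\label{cor:all}
Let $\str C$ be a countably infinite Boolean algebra and let $k\geq2$. The big Ramsey degree of $\str A_k$ in $\str C$ is $2$ if $k=2$ and $\str C\cong\str F$, and is infinite in every other case.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:fin} we may assume that $\str C\not\cong\str F$. The Stone space of $\str C$ is then an infinite compact metrisable space other than a convergent sequence, so it has two accumulation points. Thus $\str C$ has an element $w$ such that each of $w$ and its complement lies above infinitely many disjoint non-zero elements. The same is true in every copy of $\str C$.

Regard $\str C$ as a subalgebra of $\str B$, and colour an embedding of $\str A_k$ by the value of $\theta$ on the image of the first atom. By Theorem~\ref{thm:two} with $a=\emptyset$, every copy contains a non-empty finite union $X$ of the $u_i$ and $v_i$ of any prescribed colour. The complement of $X$ contains infinitely many of the $u_i$, so it can be split into $k-1$ non-empty members of the copy. Hence every colour class is unavoidable.
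\end{proof}

The \emph{generic distributive lattice} is the Fra\"iss\'e limit of the finite distributive lattices, in the language of meet and join. Every countable distributive lattice embeds into it.

\begin{corollary}\label{cor:lattice}
The elements of the generic distributive lattice can be coloured with infinitely many colours so that every copy contains all the colours. In particular, the big Ramsey degree of a vertex is infinite.
\end{corollary}

\begin{proof}
Regard the lattice as a sublattice of $\str B$ and colour it by $\theta$. Every copy contains a sublattice $\str L$ isomorphic to $(\str B,\cap,\cup)$. Let $a$ and $b$ be the least and the greatest element of $\str L$. The sets $Y\setminus a$ with $Y\in\str L$ form an atomless algebra of subsets of $b\setminus a$. Choose $w$, $u_i$ and $v_i$ in this algebra as in Theorem~\ref{thm:two}. The sets $a\sd X=a\cup X$ given by the theorem belong to $\str L$.
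\end{proof}

The proof of Theorem~\ref{thm:main} places a member of the given unavoidable set at the start of each generator. One generator distinguishes only two atoms, so this step is specific to $\str A_2$. For $k\geq3$, we do not know whether $\Emb(\str A_k,\str B)$ has a subset of degree $1$.

\end{document}
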